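# Surface subgroups of right-angled Artin groups: clique sums, planar graphs, and infinitely many obstructions

Claude

*Autonomous unpublished manuscript*

## 1. Known results and new results

Graphs are finite and simple. We identify vertex sets with induced subgraphs, and for graphs "contains" means "contains as an induced subgraph". A *surface group* is the fundamental group of a closed surface with χ < 0.

Let 𝒮 be the class of graphs Γ whose right-angled Artin group A(Γ) contains a surface group. Call Γ *critical* if Γ ∈ 𝒮 but no proper induced subgraph of Γ is in 𝒮. A *long hole* is an induced cycle C_ℓ with ℓ ≥ 5.

### Previously known

- Long holes lie in 𝒮 (Servatius–Droms–Servatius [SDS]). So do their complements (Kim [K1]).
- Crisp, Sageev and Sapir [CSS] found eight critical graphs: the prism P₁(6), and P₂(6), P₁(7), P₂(7), P₁(8), …, P₄(8). Their main theorem says that a graph **with at most eight vertices** lies in 𝒮 exactly when it contains a long hole or one of these. They also showed that chordal graphs are not in 𝒮.
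- Kim [K2] showed that chordal bipartite graphs are not in 𝒮, which settles the triangle-free case. He introduced a subclass 𝒩′ of the complement 𝒩 of 𝒮, defined using surfaces with boundary. He proved that 𝒩′ is closed under gluing along cliques, and left open whether 𝒩′ = 𝒩. As I recall, he also found a few further members of 𝒮 by co-contraction.

These are the strongest results I know. I am relying on memory and could not search the literature.

### Strips

A *diamond* is K₄ minus an edge, and a *square* is C₄.

**Definition.** Take a diamond B₀, squares B₁, …, B_m with m ≥ 1, and a diamond B_{m+1}. For 0 ≤ k ≤ m, glue B_k to B_{k+1} along an induced three-vertex path E_k, making no other identifications and adding no edges. Require that in each square B_k the midpoints of E_{k−1} and E_k are adjacent. The resulting graph is a **strip**. It has m + 5 vertices. Its *caps* are the vertices z₀ ∈ B₀ − E₀ and z₁ ∈ B_{m+1} − E_m.

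Six of the eight graphs of [CSS] are strips. In the vertex labels of [CSS]:

| Graph | z₀ | Paths E₀, …, E_m | z₁ |
|---|---|---|---|
| P₂(6) | 2 | 153, 536 | 4 |
| P₁(7) | 2 | 163, 637, 375 | 4 |
| P₂(7) | 2 | 163, 637, 365 | 4 |
| P₂(8) | 4 | 267, 670, 761, 673 | 5 |
| P₃(8) | 4 | 207, 076, 761, 613 | 5 |
| P₄(8) | 4 | 267, 670, 761, 613 | 5 |

For n ≥ 6, let Σ_n have vertices 1, …, n, edges {i, j} for |i − j| ∈ {1, 3}, and two further edges {1, 3} and {n−2, n}. This is a strip with B_k = {k+1, …, k+4}.

### New results

**Theorem A.**

1. Let Y be a compact connected orientable surface with χ(Y) < 0. Suppose φ: π₁Y → A(Γ) is injective and sends each boundary element into a conjugate of A(Q) for some clique Q. Then Γ ∈ 𝒮.
2. If Γ is obtained by gluing Γ₁ and Γ₂ along a possibly empty clique, then Γ ∈ 𝒮 if and only if Γ₁ ∈ 𝒮 or Γ₂ ∈ 𝒮.

Part 1 says that 𝒩′ = 𝒩. Part 2 solves Problem 1.6 of [CSS].

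**Theorem B.**

1. A planar graph, or more generally a graph with no K₃,₃ minor, lies in 𝒮 if and only if it contains a long hole, the prism, or a strip.
2. A graph with no induced K₂,₃, for example a claw-free graph, lies in 𝒮 if and only if it contains a long hole, the prism, or P₂(6).
3. Let Γ be built by joins and gluings along cliques from graphs as in 1, graphs as in 2, and graphs with at most eight vertices. Then Γ ∈ 𝒮 if and only if Γ contains a long hole, the prism, P₁(8), or a strip.

Part 3 contains the eight-vertex classification of [CSS] and has no bound on the number of vertices. It is the only place where their computer-assisted theorem is used.

**Theorem C.**

1. Every strip is planar and critical. There are at least 2^{n−9} non-isomorphic strips on n ≥ 6 vertices.
2. Let n ≥ max(23, 9p + 5). Then A(Σ_n) contains a surface group, but it has no subgroup A(C_ℓ) with ℓ ≥ 5, and no subgroup A(Λ) with Λ ∈ 𝒮 and |Λ| ≤ p.

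So no finite list of graphs, added to the long holes, characterises 𝒮. This holds even if induced subgraphs are replaced by group embeddings. The introduction of [CSS] asks whether some A(Γ) contains a surface group but none of the groups defined by long holes or their eight graphs. The group A(Σ₇₇) is such an example.

I do not obtain a classification of 𝒮 for arbitrary graphs.

## 2. Notation and quoted results

N(D) is the set of vertices outside D with a neighbour in D. X^⊥ is the set of vertices adjacent to every vertex of X. A *non-edge* is a pair of distinct non-adjacent vertices. *Co-connected* and *co-component* refer to the complement graph.

**(F1)** If a join of two graphs lies in 𝒮, so does one of them. Indeed, a surface group contains no ℤ², so one of its two projections is injective.

**(F2)** (Green [G].) For an abelian group M, let A_M(Γ) be the graph product of copies of M, with letters v^μ for μ ∈ M. A word is *reduced* if all its exponents are nonzero and any two v-letters are separated by a letter whose vertex is neither equal nor adjacent to v. Every word can be reduced by three moves: swapping consecutive letters on adjacent vertices, merging consecutive letters on the same vertex, and deleting letters v⁰. A nonempty reduced word is nontrivial.

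**(F3)** (Baumslag's lemma [B].) In a free group, let k ≥ 1 and u₁, …, u_k ≠ 1. Suppose u_j does not commute with f_j u_{j+1} f_j⁻¹ for 1 ≤ j < k. Then f₀u₁ⁿf₁ ⋯ u_kⁿf_k ≠ 1 for all large n.

**(F4)** ([CSS, Section 6, Corollary "Separating pair"].) Suppose a connected graph Γ ∈ 𝒮 has no long hole and is obtained by gluing proper induced subgraphs along a non-edge. Then one of these subgraphs lies in 𝒮.

**(F5)** ([CSS, Theorem 1.5], after Chudnovsky and Seymour.) Suppose Γ contains no long hole, prism or P₂(6). If c, c′ are at distance 2 and T is a co-component of {c, c′}^⊥, then T ∪ (T^⊥ − {c, c′}) separates c from c′.

**(F6)** (Kim–Koberda [KK].) The *extension graph* Γᵉ, which is usually infinite, has as vertices the conjugates of the generators of A(Γ). Two distinct vertices are adjacent when they commute. A conjugate of v has *type* v, and adjacent vertices have adjacent types.

- (a) Each finite induced subgraph Δ ⊂ Γᵉ is contained in a graph obtained from Γ by repeatedly doubling along vertex stars. Sufficiently high powers of the vertices of Δ generate a copy of A(Δ) in A(Γ).
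- (b) If A(Λ) embeds in A(Γ), there is an embedding ψ: A(Λ) → A(Γᵉ) such that the support of ψ(v) is a clique for every vertex v of Λ.

## 3. Proof of Theorem A

Doubling Y and applying Baumslag's lemma is a known idea; compare [K2]. We glue copies of Y in the pattern of a cube, as in Davis's reflection trick. This keeps the total twisting bounded along every path, which is what produces a single injective homomorphism.

### Part 1

We may assume ∂Y ≠ ∅. Put F = π₁Y, and let c₁, …, c_r represent the boundary components. Since χ(Y) < 0,

(1) c_i commutes with f c_j f⁻¹ only if i = j and f ∈ ⟨c_i⟩.

Write

$$\varphi(c_i)=g_i\Big(\prod_{v\in Q_i}v^{n_{iv}}\Big)g_i^{-1},$$

where Q_i is a clique. Put n_{iv} = 0 for v ∉ Q_i.

**Step 1: a closed surface.** Take a copy Y_ε of Y for each ε ∈ {0,1}^r. Whenever ε and ε′ differ only in coordinate i, glue Y_ε to Y_{ε′} by the identity along the i-th boundary component. The result Ŷ is closed and connected, with χ(Ŷ) = 2^r χ(Y) < 0.

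Its fundamental group is that of a graph of groups over the cube graph. For an oriented edge e of the cube, let i(e) be the coordinate it changes and σ(e) = ±1 the change. Elements of π₁Ŷ are expressions

(2) h = f₀e₁f₁ ⋯ e_k f_k,

where f_j ∈ F and e₁ ⋯ e_k is a closed edge path based at 0. The relations are those of F, together with ē = e⁻¹ and e c_{i(e)} ē = c_{i(e)}.

For n ∈ ℤ, define ρ_n: π₁Ŷ → F by f ↦ f and e ↦ c_{i(e)}^{σ(e)n}. We claim that if h ≠ 1, then ρ_n(h) ≠ 1 for all large n.

Choose (2) with k minimal. The case k = 0 is clear. In a cube, consecutive edges that change the same coordinate are mutually inverse. So if i(e_j) = i(e_{j+1}), minimality gives f_j ∉ ⟨c_{i(e_j)}⟩. By (1), the hypothesis of (F3) holds, and the claim follows.

**Step 2: a formal twist.** Let M = ℤ ⊕ ℤt, and regard A(Γ) as a subgroup of A_M(Γ). Define Φ: π₁Ŷ → A_M(Γ) by

$$f\mapsto\varphi(f),\qquad e\mapsto g_i\Big(\prod_{v\in Q_i}v^{\sigma(e)n_{iv}t}\Big)g_i^{-1}\quad\text{for } i=i(e).$$

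The relations hold because A_M(Q_i) is abelian. Substituting t = n turns Φ into φ∘ρ_n. By Step 1, Φ is injective.

**Step 3: the twisting is bounded.** Define the *v-height* of a word to be the coefficient of t in the sum of the exponents of its v-letters. Substitute the formulas of Step 2 into (2). Every initial segment of the resulting word has v-height in the finite set

$$I_v=\Big\{\sum_i\varepsilon_i n_{iv}\ :\ \varepsilon\in\{0,1\}^r\Big\}.$$

Indeed, when the edge path is at ε the height is Σ_i ε_i n_{iv}, and each edge contributes at most one v-letter involving t.

Each of the three moves in (F2) preserves this property of initial segments. The t-coefficient of a letter is the difference of the heights of two initial segments. Hence Φ(h) has a reduced word in which every letter v^{a+bt} satisfies

$$|b|\le R:=\max_v\sum_i|n_{iv}|.$$

The bound R does not depend on h.

**Step 4: specialisation.** Define θ: M → ℤ by θ(a + bt) = (R+1)a + b. It induces θ_*: A_M(Γ) → A(Γ). If a + bt ≠ 0 and |b| ≤ R, then θ(a + bt) ≠ 0.

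For h ≠ 1, the reduced word from Step 3 is nonempty, and θ_* sends it to a nonempty reduced word. So θ_*∘Φ embeds π₁Ŷ in A(Γ). ∎

### Part 2

The "if" direction is clear. Conversely, let L be the clique, and suppose π₁S embeds in A(Γ₁) ∗_{A(L)} A(Γ₂), with S closed and χ(S) < 0. Passing to a double cover, assume S is orientable.

Realise the embedding by a map from S to the corresponding graph of spaces, transverse to the middle copy of the edge space. The preimage of that copy is a finite union of disjoint circles. Cut S along the essential ones.

Each piece is π₁-injective, and its boundary elements are conjugate into A(L). Its fundamental group is conjugate into A(Γ₁) or A(Γ₂), since loops can be pushed off the discs bounded by the inessential circles.

Some piece Y has χ(Y) < 0. Say its group is conjugate into A(Γ₁). The retraction A(Γ) → A(Γ₁) is injective on every conjugate of A(Γ₁), and it sends conjugates of A(L) to conjugates of A(L). By Part 1, Γ₁ ∈ 𝒮. ∎

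## 4. Strips lie in 𝒮

In a strip, let r_k be the midpoint of E_k and X_k its pair of endpoints. For 1 ≤ k ≤ m, the square B_k is the join of X_{k−1} and X_k, with r_k ∈ X_{k−1} and r_{k−1} ∈ X_k.

**Proposition 1.** Every strip Σ lies in 𝒮.

*Proof.* **One square.** Write X_{k−1} = {a, a′} and X_k = {b, b′}, where a = r_k and b = r_{k−1}. Then

- A(B_k) = F(a,a′) × F(b,b′),
- A(E_{k−1}) = F(a,a′) × ⟨b⟩,
- A(E_k) = ⟨a⟩ × F(b,b′).

We use the projective plane with two discs removed, which [CSS] also use for P₂(6). Its group is ⟨α, β, g | α = g²β⟩, with boundary elements α and β. It is free on {g, β} and also on {g, α}. Map it to A(B_k) by

$$\alpha\mapsto\alpha_k=a'^2a^2b^2,\qquad \beta\mapsto\beta_k=a^2b'^2b^2,\qquad g\mapsto a'b'^{-1}.$$

The relation holds. Projection to F(a,a′) sends (g, β) to (a′, a²). So the map is injective, and the preimage of ⟨a⟩ under this projection is ⟨β⟩. Projection to F(b,b′) sends (g, α) to (b′⁻¹, b²), so the preimage of ⟨b⟩ is ⟨α⟩. The image J_k therefore satisfies

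(3) J_k ∩ A(E_{k−1}) = ⟨α_k⟩ and J_k ∩ A(E_k) = ⟨β_k⟩.

Both β_k and α_{k+1} are products of the squares of the three vertices of E_k. Hence they are conjugate in A(E_k) ≅ ℤ × F₂.

**A row of squares.** We use a standard consequence of the normal form for amalgams. If H ≤ G and H′ ≤ G′ satisfy H ∩ C = H′ ∩ C = Z, then H ∗_Z H′ embeds in G ∗_C G′, and its image meets G in H and G′ in H′.

Put G_k = A(B₁ ∪ ⋯ ∪ B_k), so that G_{k+1} = G_k ∗_{A(E_k)} A(B_{k+1}). We construct H_k ≤ G_k and h_k ∈ G_k with the following properties. The group H_k is the fundamental group of a compact surface with χ = −k and two boundary components, represented by h_kα₁h_k⁻¹ and β_k. Moreover,

(4) H_k ∩ h_k A(E₀) h_k⁻¹ = ⟨h_kα₁h_k⁻¹⟩ and H_k ∩ A(E_k) = ⟨β_k⟩.

Start with H₁ = J₁ and h₁ = 1. Given H_k with k < m, choose d ∈ A(E_k) with dβ_k d⁻¹ = α_{k+1}. By (3) and (4), both dH_k d⁻¹ and J_{k+1} meet A(E_k) in ⟨α_{k+1}⟩. So they generate their amalgam H_{k+1} over this group, which corresponds to gluing the two surfaces along a boundary circle. Put h_{k+1} = dh_k. The intersection statement above gives (4) for k + 1.

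**The caps.** The group A(Σ) is a double HNN extension of G_m. As stable letters take s₀ = h_m z₀ h_m⁻¹ and s₁ = z₁, which centralise h_m A(E₀) h_m⁻¹ and A(E_m) respectively. By (4) and Britton's lemma, A(Σ) contains

$$\langle H_m,s_0,s_1\mid [s_0,h_m\alpha_1h_m^{-1}]=[s_1,\beta_m]=1\rangle .$$

This is the fundamental group of the surface Y corresponding to H_m, with a torus attached along each boundary circle. Take the infinite cyclic cover defined by H_m ↦ 0 and s₀, s₁ ↦ 1. Two consecutive copies of Y and the two annuli between them form the closed double of Y. This is a subgraph of spaces, so it is π₁-injective. Its Euler characteristic is −2m < 0. ∎

## 5. Proof of Theorem B

The "if" directions follow from [SDS], [CSS] and Proposition 1. The classes in Parts 1 and 2 are closed under induced subgraphs, so for those parts it suffices to consider critical graphs.

By (F1) and Theorem A, **a critical graph is connected, is not a join, and has no separating clique.**

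**Lemma 2.** Let Γ be critical and contain no long hole, prism or P₂(6). Then there are a co-connected set T, non-edges {u, w} ⊂ T and {c, c′} ⊂ T^⊥, and a vertex z ∉ T ∪ T^⊥ that is adjacent to u and w but not to c′.

*Proof.* Since Γ is connected and not complete, some vertex has two non-adjacent neighbours. So we can choose a nonempty co-connected set T that is maximal subject to T^⊥ not being a clique. Since Γ is not a join, Γ − (T ∪ T^⊥) has a component D.

For any non-edge {c, c′} ⊂ T^⊥, maximality makes T a co-component of {c, c′}^⊥. By (F5), c and c′ do not both lie in N(D). Thus N(D) ∩ T^⊥ is a clique, and we can fix a non-edge {c, c′} ⊂ T^⊥ with c′ ∉ N(D).

The set N(D) ⊂ T ∪ T^⊥ separates D from c′, so it is not a clique. Hence N(D) ∩ T contains a non-edge {u, w}. A shortest u–w path through D forms an induced cycle with c′. This cycle must be a square, so the path has a single interior vertex z. ∎

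### Part 2

Suppose Γ is as in Lemma 2 and has no induced K₂,₃. Then z is adjacent to c, since otherwise {u, w} and {c, c′, z} span an induced K₂,₃.

Let X be the co-component of T ∩ N(z) containing u and w. Since z ∉ T^⊥, we have X ≠ T. As T is co-connected, some t ∈ T − X has a non-neighbour in X. By the definition of X, t is not adjacent to z.

The vertex t also has a neighbour in X, since otherwise {c, c′} and {u, w, t} span an induced K₂,₃. As X is co-connected, it contains a non-edge {x, x′} with t adjacent to x but not to x′.

The square on x, c, x′, c′, together with the caps z and t, is an induced P₂(6). This is a contradiction. ∎

### Part 1

Suppose Γ is critical, has no K₃,₃ minor, and contains no long hole, prism or strip. By Theorem A and (F4),

(5) every separating set has at least three vertices and is not a clique.

Call a non-edge X *thick* if |X^⊥| ≥ 3. Thick non-edges exist: in Lemma 2, the pair {u, w} has common neighbours c, c′ and z.

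A *side* is a triple (X, r, D) in which X is a thick non-edge, r ∈ X^⊥, and D is a connected set with N(D) = X ∪ {r} and D ∩ X^⊥ ≠ ∅. The side is *capped* if some vertex of D is adjacent to all of X ∪ {r}.

**Claim 1.** If X is thick and D′ is a component of Γ − (X ∪ X^⊥), then there is a side (X′, r′, D′) with X′ ⊂ X^⊥ and r′ ∈ X.

*Proof.* The set D′ has at most two neighbours in X^⊥, since otherwise contracting D′ gives a K₃,₃ minor. So some t ∈ X^⊥ has no neighbour in D′.

If both vertices of X had neighbours in D′, a shortest path between them through D′ would have length at least 3. It would then form a long hole with t. So |N(D′) ∩ X| ≤ 1.

Now N(D′) separates D′ from t. By (5), it consists of one vertex r′ ∈ X and a non-edge X′ ⊂ X^⊥.

A shortest path through D′ between the vertices of X′ forms an induced cycle with the vertex of X − {r′}. So this path has length 2, and D′ meets X′^⊥. Since also X ⊂ X′^⊥, the non-edge X′ is thick. ∎

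**Claim 2.** If (X, r, D) is an uncapped side, there is a side ({r, y}, r′, D′) with y ∈ D ∩ X^⊥, r′ ∈ X and D′ ⊂ D − {y}.

*Proof.* Choose a neighbour of r in D. It is not in X^⊥, because the side is uncapped. Let D′ be its component in Γ − (X ∪ X^⊥). Then D′ ⊂ D, and the inclusion is proper because D meets X^⊥. Since D is connected, D′ has a neighbour y ∈ D ∩ X^⊥. In Claim 1 we must therefore have X′ = {r, y}. ∎

**Claim 3.** There are sides (X, r, D⁺) and (X, r, D⁻), with D⁺ ≠ D⁻, that are not both capped.

*Proof.* Choose a non-edge U with |U^⊥| maximum. It is thick. Since Γ is not a join, Claim 1 gives a side (X, r, D⁺), where D⁺ is a component of Γ − (U ∪ U^⊥), X ⊂ U^⊥ and U = {r, w}.

Let D⁻ be the component of Γ − (X ∪ {r}) containing w. It contains w ∈ X^⊥. It also contains the nonempty set U^⊥ − X, whose vertices are adjacent to r. So (X, r, D⁻) is a side, and D⁻ ≠ D⁺.

Suppose the two sides are capped by z⁺ and z⁻. Then r, w, z⁺, z⁻ are four distinct vertices of X^⊥. By maximality |U^⊥| ≥ 4, so there is t ∈ U^⊥ − (X ∪ {z⁻}). The disjoint connected sets {z⁺}, {z⁻} and {w, t} are each adjacent to all three vertices of X ∪ {r}. This is a K₃,₃ minor, a contradiction. ∎

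We now build a strip. Start from the path X ∪ {r} of Claim 3, and treat the side D⁺ first and then the side D⁻.

While the current side (X, r, D) is uncapped, apply Claim 2, add the vertex y, and pass to the new side. This attaches the square X ∪ {r, y} along the current path, and the old and new midpoints r and r′ are adjacent. The set D shrinks at each step, so we eventually reach a capped side. Adding a capping vertex attaches a diamond.

At each step the current set D contains no previously chosen vertex, and N(D) is the current path. So the added vertex has no other neighbours among the vertices already chosen. By Claim 3, at least one square is attached. The chosen vertices therefore induce a strip, a contradiction. ∎

### Part 3

If Γ ∈ 𝒮, then by (F1) and Theorem A one of its building blocks lies in 𝒮. That block is an induced subgraph of Γ. Apply Part 1, Part 2, or the eight-vertex theorem of [CSS] together with the table in Section 1. ∎

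## 6. Proof of Theorem C

### Part 1

Let Σ be a strip, and let y_k be the vertex of B_k − E_{k−1} for 1 ≤ k ≤ m. Order the vertices as

z₀, r₀, the two vertices of X₀, y₁, …, y_m, z₁.

Then X_k = {r_{k−1}, y_k}, and the earlier neighbours of y_k are exactly the vertices of X_{k−1}. The numbers of earlier neighbours are 0, 1, 2, …, 2, 3. So a strip with n vertices has 2n − 2 edges. It has exactly four triangles, namely those in its two diamonds.

*Σ is planar.* Draw B₀ with the path E₀ on the boundary of a face. If E_{k−1} lies on the boundary of a face, put y_k in that face. This creates a face bounded by B_k, whose boundary contains E_k. Put z₁ in the last such face.

*Σ has no long hole.* The last vertex of a long hole would be some y_{k+1}, or z₁, in which case put k = m. Its two neighbours on the hole would be the vertices of X_k. In B₀ ∪ ⋯ ∪ B_k, every neighbour of one vertex of X_k is adjacent to the other: take y_k if k ≥ 1, and either vertex if k = 0. This forces the hole to be a square.

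*Σ has no prism.* A prism contains a triangle, hence a cap. Caps have degree 3 and the prism is cubic, so the prism would contain a whole diamond. It does not.

*Σ contains no other strip.* A strip Σ′ ⊂ Σ has four triangles, so it contains B₀ and B_{m+1}. Count its edges by their later endpoints. To reach 2|Σ′| − 2 edges, it must contain X_{k−1} whenever it contains y_k. Thus E_k ⊂ Σ′ implies B_k ⊂ Σ′, and downward induction gives Σ′ = Σ.

By Theorem B(1) and Proposition 1, Σ is critical.

For the count, note that the pair (Σ, z₀) determines the construction. First, E₀ = N(z₀). Next, y_k is the only common neighbour of X_{k−1} outside B₀ ∪ ⋯ ∪ B_{k−1}. Finally, r_k is the only vertex of X_{k−1} with a neighbour later than y_k.

For each 2 ≤ k ≤ m we may choose freely whether r_k = y_{k−1}. This gives 2^{m−1} = 2^{n−6} non-isomorphic pairs (Σ, z₀). The vertex z₀ lies in a triangle, and at most eight vertices do. So there are at least 2^{n−9} non-isomorphic strips. ∎

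### Part 2

A graph is *weakly chordal* if it contains no long hole and no *antihole*, meaning the complement of a long hole. I recall the next lemma from [KK], and include a proof.

**Lemma 3.** If Γ is weakly chordal, so is every finite induced subgraph of Γᵉ.

*Proof.* By (F6a), it suffices to treat the double of Γ along the star of a vertex v. Let L and L′ be the two copies of the complement of the star, and let π be the folding map onto Γ. A long hole or antihole Z in the double must meet both L and L′.

*Suppose Z is a long hole.* Then v ∉ Z, since otherwise Z minus the star would be connected. Each component of Z − N(v) is a single vertex. Otherwise that component, its two neighbours on Z, and v would form a long hole in one copy of Γ.

Distinct vertices of Z − N(v) have distinct pairs of neighbours on Z, so π is injective on Z. Since πZ is not a long hole, there are x, y ∈ Z − N(v) with πx adjacent to πy.

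Let a be any neighbour on Z of x but not of y, and b any neighbour on Z of y but not of x. Then a and b are adjacent, since otherwise v, a, πx, πy, b is a long hole. If x and y have no common neighbour on Z, their four neighbours therefore span a square inside Z, which is impossible. If they have a common neighbour c, then {v, a, b} and {c, πx, πy} span a prism in Γ, which is an antihole.

*Suppose Z is an antihole* x₁, …, x_ℓ, with cyclically consecutive vertices non-adjacent. It has no three pairwise non-adjacent vertices, so v ∉ Z. Up to symmetry, Z ∩ L = {x₁}, and Z ∩ L′ is {x₂, x_ℓ} or {x₂}.

In the first case, replacing x₁ by v gives an antihole in one copy of Γ. In the second case πx₁ ≠ πx₂, since only x₁ is adjacent to x₃. If πx₁ and πx₂ are non-adjacent, then πZ is an antihole. If they are adjacent, then πZ ∪ {v} is an antihole. ∎

Now let Γ = Σ_n with n ≥ 23. By Part 1 it contains no long hole, prism or P₂(6). Every antihole on at least seven vertices contains P₂(6), the complement of a six-vertex path. So Γ is weakly chordal. Also, cliques of Γᵉ have at most three vertices, and the types of adjacent vertices differ by at most 3.

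Suppose Λ ∈ 𝒮 and A(Λ) embeds in A(Γ). Take ψ as in (F6b), and let Δ ⊂ Γᵉ be the union of the supports of the elements ψ(v). Then |Δ| ≤ 3|Λ|, and some connected component Δ₀ of Δ lies in 𝒮.

**Δ₀ has a vertex of type at most 4 and a vertex of type at least n − 3.** By symmetry it suffices to prove the first statement. View A(Γ) as an HNN extension of A(Γ − {1}) over A({2,3,4}). A conjugate of a generator j ≥ 5 fixes a vertex of the Bass–Serre tree. By abelianisation it fixes no edge, so it fixes exactly one vertex. Two such elements that commute fix the same vertex.

If all types in Δ₀ were at least 5, then Δ₀, being connected, would lie in one conjugate of A(Γ − {1}). By (F6a), that conjugate would contain A(Δ₀). This contradicts the criticality of Γ.

**Small graphs.** It follows that 3(|Δ₀| − 1) ≥ n − 7, so 9|Λ| ≥ n − 4. When n ≥ 9p + 5, this excludes |Λ| ≤ p.

**Cycles.** Suppose Λ = C_ℓ with ℓ ≥ 5 and vertices v_i for i ∈ ℤ/ℓ. Let Q_i be the support of ψ(v_i). Each Q_i ∪ Q_{i+1} is a clique. Otherwise, retracting onto a non-edge would show that ψ(v_i) and ψ(v_{i+1}) do not commute.

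Call a vertex of Γᵉ *inner* if its type lies in [5, n − 4]. An inner vertex lies in no triangle. If Q_i contains an inner vertex, then |Q_i| = 1. For otherwise Q_i is a maximal clique, so it contains Q_{i−1} and Q_{i+1}, and then v_{i−1} and v_{i+1} commute.

By the statement in bold, Δ₀ has a vertex x of type 11, 12 or 13. Since n ≥ 23, all vertices within distance 2 of x are inner. After renumbering, we therefore have

Q₀ = {x}, Q₁ = {x₊}, Q₋₁ = {x₋}.

Since ψ is injective, x₋, x, x₊ is an induced path.

For 2 ≤ j ≤ ℓ − 2, the generator v_j does not commute with v₀. So we can choose q_j ∈ Q_j neither equal nor adjacent to x. Consecutive terms of x₊, q₂, …, q_{ℓ−2}, x₋ are equal or adjacent. A shortest x₊–x₋ path among these vertices forms an induced cycle with x. By Lemma 3 this cycle is a square, so some q_j is adjacent to both x₊ and x₋.

This q_j is inner, so Q_j = {q_j}. Hence v_j commutes with both v₁ and v₋₁. That is impossible for ℓ ≥ 5 and 2 ≤ j ≤ ℓ − 2. ∎
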